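\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}

\title[The fixed point property of chain-complete posets]{The fixed point property of chain-complete posets is a comparability invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the comparability graph of a chain-complete poset of any cardinality determines whether the poset has the fixed point property. This extends a 1985 theorem of Dreesen, Poguntke and Winkler on finite posets. The proof identifies the relevant property of the graph, and it also gives a criterion for posets with no completeness assumption.
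\end{abstract}

\maketitle

\section{Introduction}

Joining every two distinct comparable elements of a poset $P$ produces its \emph{comparability graph} $C(P)$. A \emph{comparability invariant} is a property or parameter of $P$ that this graph determines. The dimension is one, both for finite posets~\cite{TMS} and for infinite ones~\cite{AJ}. So is the interval dimension, again in every cardinality~\cite{HKM}.

A poset has the \emph{fixed point property} if each of its order-preserving self-maps fixes some element. A lattice has this property exactly when it is complete~\cite{Davis,Tarski}, and describing all posets that have it is a classical problem~\cite{DPR,Schroeder}. Dreesen, Poguntke and Winkler~\cite{DPW} proved that it is a comparability invariant of finite posets. For infinite posets some completeness is needed, since the chains $\omega$ and $\omega+1$ have isomorphic comparability graphs and only the second has the property. The standard hypothesis is that $P$ be \emph{chain-complete}, meaning that every nonempty chain has a supremum and an infimum.

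The closest earlier work on infinite posets is that of H\"oft and H\"oft~\cite{HH}, who determined when a lexicographic sum has the fixed point property. This treats one level of a decomposition, whereas two infinite posets with the same comparability graph can differ at infinitely many nested levels. To our knowledge, invariance for chain-complete posets has remained open. We prove it in every cardinality.

\begin{theorem}\label{thm:main}
Let $P$ and $Q$ be chain-complete posets with $C(P)\cong C(Q)$. Then $P$ has the fixed point property if and only if $Q$ does.
\end{theorem}

One would also like to know which property of the graph is responsible. The answer uses Gallai's implication classes~\cite{Gallai}. We write $x\sim y$ for adjacency; no vertex is adjacent to itself. An \emph{arc} is an ordered pair of adjacent vertices. For two arcs, put
\[
(x,y)\mathrel{\Gamma}(x',y')\quad\text{if}\quad (x=x'\text{ and }y\not\sim y')\ \text{ or }\ (y=y'\text{ and }x\not\sim x').
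\]
Let $\equiv$ be the equivalence relation generated by $\Gamma$. Its classes are the \emph{implication classes}.

\begin{definition}\label{def:drift}
A \emph{drift} of a graph is a self-map $g$ of its vertex set such that:
\begin{itemize}
\item for every vertex $x$, we have $g(x)\neq x$ and $g(x)\not\sim x$;
\item for every arc $(x,y)$, either $g(x)=g(y)$, or $(g(x),g(y))$ is an arc and $(g(x),g(y))\equiv(x,y)$.
\end{itemize}
A \emph{displacement} of a poset is an order-preserving self-map $f$ such that $f(x)$ is incomparable with $x$ for every $x$.
\end{definition}

For instance, $n\mapsto n+2$ is a drift of the infinite path $0\sim1\sim2\sim\cdots$. A graph with a vertex adjacent to all the others has no drift. The next theorem needs no completeness.

\begin{theorem}\label{thm:drift}
A poset $P$ has a displacement if and only if $C(P)$ has a drift. Moreover, a drift of $C(P)$ is a displacement of every poset $Q$ with $C(Q)=C(P)$.
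\end{theorem}

For chain-complete posets this gives a criterion in which the order does not appear.

\begin{corollary}\label{cor:criterion}
A chain-complete poset $P$ has the fixed point property if and only if $C(P)$ has no drift. If $P$ lacks the property, then a single map without fixed points is order-preserving for all posets with comparability graph $C(P)$ at once.
\end{corollary}

We also determine what is needed beyond the graph when $P$ is not chain-complete. Let $L$ and $U$ be chains of $P$, possibly empty, with $l\le u$ for all $l\in L$ and $u\in U$. The corresponding \emph{window} is the subposet
\[
W(L,U):=\{x\in P: l\le x \text{ for all } l\in L, \text{ and } x\le u\text{ for all } u\in U\}.
\]
Thus $P=W(\emptyset,\emptyset)$ is a window. A window may be empty, in which case the empty map counts as a drift of its graph.

\begin{theorem}\label{thm:windows}
\leavevmode
\begin{enumerate}
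\item An arbitrary poset has the fixed point property if and only if none of its windows has a comparability graph with a drift.
\item Theorem~\ref{thm:main} fails if chain-completeness is weakened to the requirement that every maximal chain be a complete lattice.
\end{enumerate}
\end{theorem}

\section{Background}

Posets and graphs may have any cardinality, and we use the axiom of choice.

\subsection{Autonomous subsets and modules}

\begin{definition}
A subset $M$ of a poset is \emph{autonomous} if each element outside $M$ is above all of $M$, below all of $M$, or incomparable with all of $M$.

A set $M$ of vertices of a graph is a \emph{module} if each vertex outside $M$ is adjacent to all of $M$ or to none of $M$. A \emph{block} is a nonempty module that induces a connected subgraph.
\end{definition}

An autonomous subset of $P$ is a module of $C(P)$, but the converse fails: the two ends of a three-element chain form a block that is not autonomous.

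\begin{observation}\label{obs:union}
The union of a nonempty family of blocks with a common vertex is a block. Indeed, it is connected, and an outside vertex is adjacent to a given vertex of the union exactly when it is adjacent to the common vertex.
\end{observation}

\begin{observation}\label{obs:disjoint}
Let $M$ and $N$ be disjoint autonomous subsets, and suppose that $x<y$ for some $x\in M$ and $y\in N$. Then $x'<y'$ for all $x'\in M$ and $y'\in N$. Indeed, autonomy of $N$ gives $x<y'$, and autonomy of $M$ then gives $x'<y'$.
\end{observation}

Reversing the order inside an autonomous subset is called a \emph{flip}. Finitely many flips connect any two finite posets with the same comparability graph~\cite{Gallai,DPW}, which is how invariance is usually proved. This is false even for complete chains. Finitely many flips only cut a chain into finitely many intervals and then permute and reverse them, so they cannot turn $\omega+1$ into $\omega^2+1$.

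\subsection{Implication classes}

The two lemmas of this subsection are due to Gallai~\cite{Gallai}; see also~\cite[Chapter 5]{Golumbic} and~\cite{Kelly}. We include proofs to make clear that finiteness plays no role.

\begin{lemma}\label{lem:forcing}
If $(x,y)\equiv(u,v)$ in $C(P)$, then $x<y$ if and only if $u<v$.
\end{lemma}

\begin{proof}
Let $x<y$. If $(x,y)\mathrel{\Gamma}(x,y')$ and $y'<x$, then $y'<y$, contrary to $y'\not\sim y$. Hence $x<y'$. Dually, $(x,y)\mathrel{\Gamma}(x',y)$ implies $x'<y$. Since $\Gamma$ is symmetric and generates $\equiv$, the lemma follows.
\end{proof}

Reversing both arcs preserves $\Gamma$, and hence preserves $\equiv$. We say that two edges $xy$ and $uv$ have the same \emph{color} if $(x,y)\equiv(u,v)$ or $(x,y)\equiv(v,u)$. Equivalently, one can pass from $xy$ to $uv$ by finitely many \emph{steps}, where a step replaces an edge $pq$ by an edge $pq'$ with $q'\not\sim q$. Let $M(x,y)$ be the set of all ends of edges having the color of $xy$.

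\begin{lemma}\label{lem:color}
Let $xy$ and $uv$ be edges of a graph.
\begin{enumerate}
\item $M(x,y)$ is a block, and it lies in every module that contains $x$ and $y$.
\item If $M(x,y)=M(u,v)$, then $xy$ and $uv$ have the same color.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The two edges in a step share a vertex, so the edges of the color of $xy$ form a connected graph on $M(x,y)$. Let $pq$ be one of them and let $z\notin M(x,y)$. If $z\sim p$ and $z\not\sim q$, then $pz$ has this color too, which is impossible. So $z$ is adjacent to both ends of $pq$ or to neither. By connectivity, $M(x,y)$ is a module.

Now let a module $N$ contain $p$ and $q$, and consider a step from $pq$ to $pq'$. Since $q'\sim p$ and $q'\not\sim q$, we have $q'\in N$. The second assertion follows by induction on the number of steps.

(2) Suppose that two distinct colors $\alpha$ and $\beta$ have the same set of ends. Choose a vertex $a$ in this set, an edge $ab$ of color $\alpha$, and an edge $ac$ of color $\beta$. Since the colors differ, $b\sim c$. The edge $bc$ cannot have both colors, so by symmetry we may assume that its color is not $\alpha$.

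Call an edge $pq$ of color $\alpha$ \emph{covered} if $cp$ and $cq$ are edges and neither has color $\alpha$. Then $ab$ is covered. Suppose that $pq$ is covered, and consider a step from $pq$ to $pq'$. We have $c\sim q'$, since otherwise $pc$ would have the color $\alpha$ of $pq'$. As $q\not\sim q'$, the edges $cq$ and $cq'$ have the same color. Thus $pq'$ is covered.

It follows that every edge of color $\alpha$ is covered, so $c$ is not an end of any such edge. But $c$ is an end of an edge of color $\beta$, a contradiction.
\end{proof}

\subsection{Chain-complete posets}

Completeness enters the proof of Theorem~\ref{thm:main} only through the following classical result.

\begin{lemma}[Abian--Brown~\cite{AB}]\label{lem:AB}
Let $f$ be an order-preserving self-map of a chain-complete poset. If $x\le f(x)$ or $f(x)\le x$ for some $x$, then $f$ has a fixed point.
\end{lemma}

In particular, a chain-complete poset has the fixed point property if and only if it has no displacement.

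\section{Proof of Theorem~\ref{thm:main}}

\subsection{Proof sketch}

The main task is to turn a displacement $f$ of $P$ into a drift of $C(P)$. The map $f$ itself need not be one. Let $P$ be the disjoint union of two chains $x<y$ and $x'<y'$, and let $f$ exchange them. After a flip of $\{x',y'\}$, the map $f$ no longer preserves order. On the other hand, the map sending $x,y$ to $x'$ and $x',y'$ to $x$ survives every flip.

This suggests collapsing autonomous subsets to points, a familiar device for lexicographic sums~\cite{DPW,HH}. Since we cannot induct on a sequence of flips, we make all the collapses at once, in two rounds. In the first round we make $f$ constant on the largest block that contains $x$ and misses its image. In the second we move the image of $x$ to a chosen point of the largest block that contains this image and misses $x$.

Let $g$ be the resulting map. Maximality of the blocks will show that $M(x,y)=M(g(x),g(y))$ whenever $g$ does not collapse the edge $xy$. Lemma~\ref{lem:color} then shows that $g$ preserves colors.

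\subsection{Proof details}

Fix a poset $P$. All blocks and modules are taken in $C(P)$.

\begin{definition}
For incomparable $x,z\in P$, let $B(x,z)$ be the union of all blocks that contain $x$ and do not contain $z$.
\end{definition}

\begin{lemma}\label{lem:largest}
Let $x$ and $z$ be incomparable, and put $B=B(x,z)$.
\begin{enumerate}
\item $B$ is a block containing $x$, and $z$ is incomparable with all of $B$.
\item If a block $M$ meets $B$ and $M\not\subseteq B$, then $z\in M$.
\item If a module $N$ meets $B$ and $z\in N$, then $B\subseteq N$.
\item $B$ is autonomous in $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The singleton $\{x\}$ is a block, so $B$ is a block containing $x$ by Observation~\ref{obs:union}. Since $z\notin B$ and $z\not\sim x$, no vertex of $B$ is adjacent to $z$.

(2) The set $M\cup B$ is a block that contains $x$ and is larger than $B$. It therefore contains $z$, and $z\notin B$.

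(3) Suppose that $B\not\subseteq N$. As $B$ is connected, it contains an edge $pq$ with $p\in N$ and $q\notin N$. Then $q$ is adjacent to all of $N$, including $z$. This contradicts (1).

(4) Let
\[
H:=\{w\in P: p\le w\le q\text{ for some }p,q\in B\}.
\]
Then $B\subseteq H$, the set $H$ is connected, and $z\notin H$ by (1). Let $u\notin H$. If $u$ is incomparable with all of $B$, then it is incomparable with all of $H$, by transitivity. Otherwise $u$ is comparable with all of $B$, because $B$ is a module. Since $u\notin H$, it cannot lie above one element of $B$ and below another. So $u$ lies above all of $B$ or below all of $B$, and then the same holds for $H$.

Thus $H$ is autonomous. In particular it is a block containing $x$ but not $z$, so $H=B$.
\end{proof}

Until the end of Lemma~\ref{lem:drift}, let $f$ be a displacement of $P$. Choose once and for all an element $t(M)$ in each block $M$.

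\begin{lemma}\label{lem:moved}
Let $M$ be a block. If $f(x)\notin M$ for some $x\in M$, then $f(y)$ is incomparable with all of $M$ for every $y\in M$.
\end{lemma}

\begin{proof}
Suppose that $p\in M$ and $f(p)\notin M$. Since $f(p)\not\sim p$ and $M$ is a module, $f(p)$ is incomparable with all of $M$. If $q\in M$ is adjacent to $p$, then $f(q)$ is comparable with $f(p)$, so $f(q)\notin M$. The lemma now follows from the connectivity of $M$.
\end{proof}

\begin{definition}[First collapse]
For $x\in P$, put
\[
S(x):=B(x,f(x)),\qquad r(x):=t(S(x)),\qquad h(x):=f(r(x)).
\]
\end{definition}

\begin{lemma}\label{lem:first}
The sets $S(x)$ partition $P$. The map $h$ is a displacement that is constant on each of these sets, and $S(x)=B(r(x),h(x))$ for all $x$.
\end{lemma}

\begin{proof}
Let $y\in S(x)$. Since $f(x)\notin S(x)$, Lemma~\ref{lem:moved} gives $f(y)\notin S(x)$. Hence $S(x)\subseteq S(y)$. In particular $x\in S(y)$, and the same argument gives $S(y)\subseteq S(x)$. So these sets partition $P$, and $r$ and $h$ are constant on each of them. Also
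\[
S(x)=S(r(x))=B(r(x),h(x)).
\]

The parts are autonomous by Lemma~\ref{lem:largest}(4), so $r$ is order-preserving by Observation~\ref{obs:disjoint}. Therefore $h$ is order-preserving. Finally, $h(x)$ is incomparable with all of $S(x)$ by Lemma~\ref{lem:largest}(1), and $x\in S(x)$.
\end{proof}

\begin{definition}[Second collapse]
For $x\in P$, put
\[
T(x):=B(h(x),x),\qquad g(x):=t(T(x)).
\]
\end{definition}

The sets $T(x)$ need not form a partition. It is enough to compare them along edges.

\begin{lemma}\label{lem:second}
Let $x<y$. Then either $T(x)=T(y)$, or $T(x)\cap T(y)=\emptyset$ and $g(x)<g(y)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:largest}(1), the element $x$ is incomparable with all of $T(x)$, so $y\notin T(x)$. Likewise $x\notin T(y)$. If $T(x)$ and $T(y)$ meet, then their union is a block that contains $h(x)$ and $h(y)$ and misses $x$ and $y$. By definition it lies in both $T(x)$ and $T(y)$, so these sets are equal.

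If they are disjoint, then $h(x)\neq h(y)$, and so $h(x)<h(y)$. Both sets are autonomous, and Observation~\ref{obs:disjoint} gives $g(x)<g(y)$.
\end{proof}

\begin{lemma}\label{lem:drift}
The map $g$ is a drift of $C(P)$.
\end{lemma}

\begin{proof}
Since $g(x)\in T(x)$, it is incomparable with $x$. This is the first condition of Definition~\ref{def:drift}.

For the second, let $(x,y)$ be an arc with $g(x)\neq g(y)$. Reversing both arcs preserves $\equiv$, so we may assume that $x<y$. Put $u=g(x)$ and $v=g(y)$. By Lemma~\ref{lem:second}, the sets $T(x)$ and $T(y)$ are disjoint and $u<v$. We claim that
\[
M(x,y)=M(u,v).
\]

The block $M(u,v)$ meets $T(x)=B(h(x),x)$ in $u$, and it contains $v\notin T(x)$. By Lemma~\ref{lem:largest}(2), it contains $x$. In the same way it contains $y$. Lemma~\ref{lem:color}(1) now gives $M(x,y)\subseteq M(u,v)$.

For the other inclusion, note that $h(x)\neq h(y)$, because these elements lie in disjoint sets. Since $h$ is constant on $S(x)$, we get $y\notin S(x)$. Thus the block $M(x,y)$ meets $S(x)=B(r(x),h(x))$ without being contained in it. By Lemma~\ref{lem:largest}(2), it contains $h(x)$.

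So $M(x,y)$ is a module that meets $T(x)=B(h(x),x)$ and contains $x$. By Lemma~\ref{lem:largest}(3), it contains $T(x)$, and hence $u$. In the same way it contains $v$. Lemma~\ref{lem:color}(1) gives $M(u,v)\subseteq M(x,y)$, which proves the claim.

By Lemma~\ref{lem:color}(2), either $(x,y)\equiv(u,v)$ or $(x,y)\equiv(v,u)$. Since $x<y$ and $u<v$, Lemma~\ref{lem:forcing} excludes the second possibility.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:drift}]
If $P$ has a displacement, then $C(P)$ has a drift by Lemma~\ref{lem:drift}.

Conversely, let $g$ be any drift of $C(P)$, and let $Q$ be any poset with $C(Q)=C(P)$, possibly $P$ itself. Each $x$ is incomparable with $g(x)$ in $Q$. If $x<y$ in $Q$, then either $g(x)=g(y)$ or $(g(x),g(y))\equiv(x,y)$. In the second case, Lemma~\ref{lem:forcing} applied to $Q$ gives $g(x)<g(y)$. Hence $g$ is a displacement of $Q$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:criterion} and Theorem~\ref{thm:main}]
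By Lemma~\ref{lem:AB}, a chain-complete poset $P$ has the fixed point property exactly when it has no displacement. By Theorem~\ref{thm:drift}, this happens exactly when $C(P)$ has no drift, and any drift serves as the single map in the corollary. Having a drift is preserved by graph isomorphisms, so Theorem~\ref{thm:main} follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:windows}}

We first reduce the fixed point property to displacements of windows. The construction in the first half of the next proof is known; compare~\cite[Fact 3.36]{DLPW}. The second half is a form of the argument behind Lemma~\ref{lem:AB}.

\begin{lemma}\label{lem:windows}
A poset $P$ lacks the fixed point property if and only if one of its windows has a displacement.
\end{lemma}

\begin{proof}
Suppose that $W=W(L,U)$ has a displacement $g$. Passing to a cofinal subset of $L$ and a coinitial subset of $U$ does not change $W$. We may therefore assume that $L$ and the dual of $U$ are well-ordered.

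Let $P_1$ be the set of elements that are not upper bounds of $L$. Let $P_2$ be the set of upper bounds of $L$ that are not lower bounds of $U$. Then $P=P_1\sqcup W\sqcup P_2$. Define
\[
f(x):=\begin{cases}
\min\{l\in L: l\not\le x\} & \text{if } x\in P_1,\\
g(x) & \text{if } x\in W,\\
\max\{u\in U: x\not\le u\} & \text{if } x\in P_2.
\end{cases}
\]
This map has no fixed point. It is order-preserving on each of the three parts: as $x$ increases, the set in the first line shrinks and the set in the third line grows.

Both $P_1$ and $P_1\cup W$ are down-sets of $P$. So if $x\le y$ lie in different parts, then the part of $x$ comes before that of $y$ in the list $P_1,W,P_2$. The images of these parts lie in $L$, $W$ and $U$ respectively, and hence $f(x)\le f(y)$. Thus $P$ lacks the fixed point property.

Conversely, let $f$ be an order-preserving self-map of $P$ with no fixed point. Consider the pairs $(L,U)$ of chains such that
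\begin{itemize}
\item $l\le u$ for all $l\in L$ and $u\in U$;
\item $l\le f(l)$ for all $l\in L$, and $f(u)\le u$ for all $u\in U$.
\end{itemize}
By Zorn's lemma, one such pair is maximal under inclusion in both coordinates. Let $W$ be its window. For $x\in W$, $l\in L$ and $u\in U$, we have $l\le f(l)\le f(x)$ and $f(x)\le f(u)\le u$. Hence $f(W)\subseteq W$.

Suppose that $x\le f(x)$ for some $x\in W$. Then $f(x)\in W$ and $f(x)\le f(f(x))$, so the pair $(L\cup\{f(x)\},U)$ satisfies both conditions. By maximality, $f(x)\in L$. Since $x\in W$, this gives $f(x)\le x$, so $x$ is fixed, a contradiction. The case $f(x)\le x$ is dual. Therefore $f$ restricts to a displacement of $W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:windows}]
Part (1) follows from Lemma~\ref{lem:windows} by applying Theorem~\ref{thm:drift} to each window.

For part (2), define two orders on $\{0,1,2,\dots\}\cup\{a,b\}$, with $a$ and $b$ incomparable in both:
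\[
P:\quad 0<1<2<\cdots<a,b,
\qquad\qquad
Q:\quad 0<a,b<2<3<4<\cdots<1.
\]
In each case the comparability graph is the complete graph with the edge $ab$ removed. Every maximal chain of either poset has order type $\omega+1$, and so is complete.

The poset $Q$ is a complete lattice, so it has the fixed point property~\cite{Tarski}. On $P$, the map that sends $n$ to $n+1$ and exchanges $a$ and $b$ is order-preserving and has no fixed point.
\end{proof}

\section{Open questions}

\begin{question}
For which comparability graphs $G$ does every poset $P$ with $C(P)=G$ have the fixed point property? By Theorem~\ref{thm:drift}, it is necessary that $G$ have no drift. By Corollary~\ref{cor:criterion}, this is sufficient when $G$ has no infinite clique. The example in Theorem~\ref{thm:windows}(2) shows that it is not sufficient in general.
\end{question}

\begin{question}
A poset $P$ has the \emph{strong fixed point property}~\cite{DS} if a fixed point of each order-preserving map $f\colon P\to P$ can be chosen so that it depends on $f$ in an order-preserving way. Is this a comparability invariant, at least for finite posets?
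\end{question}

\begin{question}
Walker~\cite{Walker} considers maps $F$ from $P$ to its nonempty subsets such that, whenever $x\le y$, each element of $F(x)$ lies below an element of $F(y)$ and each element of $F(y)$ lies above an element of $F(x)$. A fixed point is an element $x\in F(x)$.

The analogue of Theorem~\ref{thm:main} for these maps fails already for countable complete chains. On $\mathbb Z\cup\{\pm\infty\}$, the map $F(x)=\mathbb Z\setminus\{x\}$ has no fixed point. On $\omega+1$, every $F$ has one, because $x\mapsto\min F(x)$ is order-preserving. Does the analogue hold when the values of $F$ are required to be convex, as in~\cite{DLPW}?
\end{question}

\end{document}
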